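# Uniqueness and a Sharp Energy Inequality for In-filled Vortices in a Binary Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a vortex of charge $q$ in a planar condensate whose core is filled by a second component. We prove that the coupled Gross-Pitaevskii equations have exactly one nodeless axisymmetric solution of this kind for every charge, in-filling atom number, mass ratio and choice of repulsive interactions, including the whole immiscible regime. The energy of a competing state exceeds that of this solution by at least $\pi q^2/2$ times a relative entropy built from the majority density, and this constant is optimal. For $q=1$ the competing state is arbitrary, while for higher charges it must carry the azimuthal phase of the vortex. The inequality gives an explicit bound on the density error of a variational ansatz. For $q=1$ it also bounds the response of the core to perturbations of any size, uniformly in time.

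## I. Introduction

The first vortex observed in an atomic Bose-Einstein condensate had its core occupied by atoms in a second hyperfine state [1]. Such in-filled vortices have since been studied as vortex-bright solitons [2], as point vortices with inertia [3], and as a means of holding multiply charged vortices together [4,5]. Doran, Baggaley and Parker [6] examined the in-filling component as a possible vortex tracer in an immiscible mixture. They approximated the stationary state by a two-parameter super-Gaussian, and found in simulations that a displaced in-filling component stays largely within the core. This leaves open whether the stationary state is unique, whether a state of another shape has lower energy, and what a small excess energy implies about the density.

The uniqueness theorems that we know for two-component profiles rely on convexity of the interaction energy in the densities [7–9], which immiscibility destroys. More is known for a single component. The singly charged vortex minimises the energy in the plane [10], in a disc [11,12] and when coupled to a gauge field [13]. The energy also controls the distance to this vortex in a neighbourhood of it [14]. These results do not cover an in-filling component.

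In this paper we answer the three questions by means of one inequality. Its proof adapts the height function which Delgadino, Yan and Yao [15] introduced for aggregation-diffusion equations, and which has since been applied to scalar problems with kinetic energy [16,17]. We apply it both to the in-filling atoms and to the atoms missing from the majority component. The energy of the circulating flow then becomes an entropy, and miscibility plays no role. To admit arbitrary phases when $q=1$ we need a rearrangement lemma. This is the neutral counterpart of Murakami's comparison for the gauged vortex [13]; we include a proof, but claim no priority for the lemma.

Section II sets out the model. Section III states the theorem and treats states with an azimuthal phase. Section IV turns to general perturbations, and Section V concludes. Three longer calculations are given in the Appendices.

## II. The Coupled Gross-Pitaevskii Equations

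We work in the plane, without a trap, in the natural units of the majority component [6]. After removing the background phase rotation, the equations are

$$
\begin{aligned}
i\partial_t\psi_1&=\left[-\tfrac12\nabla^2+|\psi_1|^2-1+g|\psi_2|^2\right]\psi_1,\\
i\partial_t\psi_2&=\left[-\tfrac m2\nabla^2+g|\psi_1|^2+g_{22}|\psi_2|^2\right]\psi_2 .
\end{aligned}\tag{1}
$$

The mass ratio $m>0$ and the couplings $g\equiv g_{12}>0$ and $g_{22}\ge0$ are arbitrary. The mixture is immiscible when $g^2>g_{22}$.

Fix an integer $q\ge1$, an atom number $N>0$, and a smooth function $U$ equal to $e^{iq\varphi}$ for $r\ge1$. A *state* is a pair with $\psi_1-U\in H^1(\mathbb R^2)$, $\psi_2\in H^1(\mathbb R^2)$ and $\int|\psi_2|^2=N$. It may contain a displaced vortex, sound, or vortex-antivortex pairs. With $\Theta=\pi q^2/2$, its energy is

$$
\begin{aligned}
E=\lim_{R\to\infty}\Big\{\int_{r<R}\Big[&\tfrac12|\nabla\psi_1|^2+\tfrac m2|\nabla\psi_2|^2+\tfrac12(1-|\psi_1|^2)^2\\
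&+g|\psi_1\psi_2|^2+\tfrac12 g_{22}|\psi_2|^4\Big]d^2\mathbf r-\Theta\log(\pi R^2)\Big\}.
\end{aligned}\tag{2}
$$

This is finite and continuous in the $H^1$ norms, because $\nabla^2U\in L^2$.

We call a state *imprinted* if $\psi_1=|\psi_1|e^{iq\varphi}$. Its densities need not be axisymmetric. An *admissible* state is any state if $q=1$, and any imprinted state if $q\ge2$.

A *vortex solution* is a state $(f(r)e^{iq\varphi},u(r))$, with $f,u>0$ for $r>0$, which for some real $\mu$ satisfies

$$
\tfrac12\nabla^2f=\Big(\frac{q^2}{2r^2}+f^2-1+gu^2\Big)f,\qquad
\tfrac m2\nabla^2u=(gf^2+g_{22}u^2-\mu)u. \tag{3}
$$

By elliptic regularity, $f/r^q$ and $u$ are smooth positive functions of $r^2$ up to the origin. Radial $H^1$ functions decay, so $f\to1$ and $u\to0$ at infinity.

We regard $\rho_1=f^2$ and $\rho_2=u^2$ as functions of the area $b=\pi r^2$. Primes denote derivatives with respect to area, and a subscript $r$ denotes a radial derivative. Setting $k_j=b\rho_j'/\rho_j$ and $D_j=2k_j'+k_j^2/b$ turns Eqn. (3) into

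$$
\frac\pi2D_1=\frac\Theta b+\rho_1-1+g\rho_2,\qquad
\frac{\pi m}2D_2=g\rho_1+g_{22}\rho_2-\mu. \tag{4}
$$

Since $\nabla f\in L^2$, we have $\int_1^\infty k_1^2\,db/b<\infty$.

## III. An Exact Variational Approach to the Vortex Solution

### A. Overview

Imagine adding $s$ atoms to the majority component, always where its density is lowest. The number needed to reach a level $\lambda<1$, and the level reached, are

$$
\Sigma(\lambda)=\int(\lambda-|\psi_1|^2)_+\,d^2\mathbf r,\qquad
\ell(s)=\sup\{\lambda<1:\Sigma(\lambda)\le s\}. \tag{5}
$$

The function $\ell$ increases to one, so $d\ell$ is a probability measure on $[0,\infty)$. We mark quantities belonging to the vortex solution with an asterisk, and define the relative entropy

$$
\mathcal H=\int\log\frac{d\ell}{d\ell_*}\,d\ell. \tag{6}
$$

It is non-negative, and vanishes only if $\ell=\ell_*$.

**Theorem.** *Let $q\ge1$, $N>0$, $m>0$, $g>0$ and $g_{22}\ge0$.*

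*(i) There is exactly one vortex solution. It has $f_r>0>u_r$ for $r>0$.*

*(ii) Every admissible state satisfies*

$$
\Delta E\equiv E-E_*\ \ge\ \frac{\pi q^2}{2}\,\mathcal H. \tag{7}
$$

*For no values of the parameters can the constant be increased.*

*(iii) An admissible state with $E=E_*$ is the vortex solution, up to a translation and constant phases.*

In this section we prove (i), and (ii) for imprinted states. The proof is completed in Section IV A.

### B. Existence and shape of the solution

**Lemma 1.** *Every vortex solution has $\mu<g$, $f_r>0>u_r$ for $r>0$, and $u_{rr}(0)<0$. The ratio $u_r/u$ tends to a negative constant at infinity.*

The proof is in Appendix A.

To construct a solution, we minimise $E-g\int u^2$ over pairs $(f(r)e^{iq\varphi},u(r))$ with real profiles and $\int u^2\le N$. Taking moduli and truncating, we may assume $0\le f\le1$ and $u\ge0$. The coupling term is now $-g\int(1-f^2)u^2\ge-gN$, and

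$$
\int_{r>1}\frac{q^2(1-f^2)}{2r^2}\le\frac14\int(1-f^2)^2+C.
$$

Hence $fe^{iq\varphi}-U$ and $u$ are bounded in $H^1$ along a minimising sequence. The coupling term passes to the weak limit, because radial $H^1$ embeds compactly in $L^4$ [18]. The other terms are weakly lower semicontinuous.

A minimiser therefore exists, and it solves Eqn. (3). It has $u\not\equiv0$, since the attractive potential $-g(1-f^2)$ binds in two dimensions. Both profiles are then positive for $r>0$, by uniqueness for ordinary differential equations. If $\int u^2<N$, the constraint would be inactive and $\mu=g$, contrary to Lemma 1. The minimiser is thus a vortex solution with $N$ atoms.

### C. Comparison with imprinted states

Fix any vortex solution. Given a state, let $F(r)$ be the increasing rearrangement of $\min(|\psi_1|,1)$, and let $V(r)$ be the decreasing rearrangement of $|\psi_2|$. This operation preserves $\ell$, $N$ and Lipschitz continuity.

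By the Pólya-Szegő inequality, it does not raise the gradient energies of the moduli. By the Hardy-Littlewood inequality, it does not raise the overlap or the integral of $|\psi_1|^2/r^2$ [19]. For imprinted states, therefore,

$$
E[Fe^{iq\varphi},V]\le E[\psi_1,\psi_2]. \tag{8}
$$

Every imprinted state is an $H^1$ limit of smooth imprinted states equal to $(e^{iq\varphi},0)$ outside a disc. To obtain these, cut off at infinity and near the origin, where $|\psi_1|/r$ is square integrable, then mollify and normalise $\psi_2$. Along such a sequence $\Sigma(\lambda)$ converges for each $\lambda<1$, so $d\ell$ converges weakly. Relative entropy is weakly lower semicontinuous [20].

It therefore suffices to prove Eqn. (7) for monotone Lipschitz profiles with $F(0)=0$ and $(F,V)=(1,0)$ at large $r$. We write $n_1=F^2$ and $n_2=V^2$ as functions of their own area variable $a$, and put $d\nu_j=|dn_j|$. Note that $\nu_1$ has total mass one. Define

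$$
s_j(a)=\int_0^a\tilde a\,d\nu_j(\tilde a),\qquad
S_j(b)=\int_0^b\tilde b\,|\rho_j'(\tilde b)|\,d\tilde b. \tag{9}
$$

Then $s_2(\infty)=S_2(\infty)=N$, and $S_1(b)\le\int_0^b(1-\rho_1)\le b$. Integrating the first of Eqns. (4) gives

$$
\int_0^b(1-\rho_1)=\Theta\log b-\pi k_1(b)+O(1),\qquad b\ge1. \tag{10}
$$

Since $\liminf_{b\to\infty}k_1=0$, it follows that $S_1(\infty)=\int_0^\infty(1-\rho_1)=\infty$.

We now match the two states by defining $b_j(a)$ through

$$
S_j(b_j)=s_j(a).
$$

By Lemma 1, $b_j$ is locally Lipschitz on the interval $I_j=\{0<s_j<S_j(\infty)\}$, which carries $\nu_j$. We treat the terms of the energy in turn.

*Circulation.* We have $\ell(s_1(a))=n_1(a)$. Hence $d\ell/ds=1/a$, and likewise $d\ell_*/ds=1/b_1$, so that $\mathcal H=\int\log(b_1/a)\,d\nu_1$. The energy of the azimuthal flow is

$$
\Theta\lim_{A\to\infty}\Big[\int_0^A\frac{n_1}{a}\,da-\log A\Big]
=-\Theta\int\log a\,d\nu_1
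=\Theta\mathcal H-\Theta\int\log b_1\,d\nu_1. \tag{11}
$$

*Intra-species interactions.* Since $1-n_1=\nu_1(a,\infty)$ and $n_2=\nu_2(a,\infty)$, Fubini's theorem gives

$$
\tfrac12\int(1-n_1)^2da=\int S_1(b_1)\,d\nu_1,\qquad
\tfrac12\int n_2^2\,da=\int S_2(b_2)\,d\nu_2. \tag{12}
$$

*Inter-species interaction.* In the same way,

$$
\int n_1n_2\,da=N-\iint\min(a,\tilde a)\,d\nu_1(a)\,d\nu_2(\tilde a).
$$

We bound the minimum by $\tilde a$ where $b_2(\tilde a)<b_1(a)$, and by $a$ elsewhere. This yields

$$
\int n_1n_2\,da\ge N-\int S_2(b_1)\,d\nu_1-\int S_1(b_2)\,d\nu_2. \tag{13}
$$

*Gradient terms.* Let

$$
P_1=-\int_b^\infty k_1^2\,\frac{d\tilde b}{\tilde b},\qquad
P_2=\int_0^bk_2^2\,\frac{d\tilde b}{\tilde b},\qquad
\Gamma_j=2k_j+P_j-bD_j.
$$

In Appendix B we check that all the integrals converge, and show that

$$
\int|\nabla F|^2\ge\pi\int\Gamma_1(b_1)\,d\nu_1,\qquad
\int|\nabla V|^2\ge-\pi\int\Gamma_2(b_2)\,d\nu_2. \tag{14}
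$$

Inserting Eqns. (11)–(14) into the energy, we find

$$
E\ge\Theta\mathcal H+gN+\int\Lambda_1(b_1)\,d\nu_1+\int\Lambda_2(b_2)\,d\nu_2, \tag{15}
$$

where

$$
\Lambda_1=\frac\pi2\Gamma_1-\Theta\log b+S_1-gS_2,\qquad
\Lambda_2=-\frac{\pi m}2\Gamma_2+g_{22}S_2-gS_1.
$$

Both of these functions are constant. Indeed $\Gamma_j'=-bD_j'$, $S_1'=b\rho_1'$ and $S_2'=-b\rho_2'$, so Eqn. (4) gives

$$
\Lambda_1'=b\Big[-\frac\pi2D_1+\frac\Theta b+\rho_1+g\rho_2\Big]'=0,\qquad
\Lambda_2'=b\Big[\frac{\pi m}2D_2-g_{22}\rho_2-g\rho_1\Big]'=0.
$$

Letting $b\to0$ shows that $\Lambda_2=0$. Hence $E\ge\Theta\mathcal H+gN+\Lambda_1$.

The same calculation applies to the vortex solution itself, with $b_j=a$. Eqn. (13) is then an equality, and so is Eqn. (14), by Appendix B. Thus $E_*=gN+\Lambda_1$, which proves Eqn. (7) for imprinted states.

### D. Uniqueness and the optimal constant

Suppose that two vortex solutions have the same $N$, with possibly different $\mu$. Applying Eqn. (7) with each as the reference shows that their energies agree and that $\mathcal H=0$. They therefore share $\ell$, and hence $\Sigma$, which determines the increasing profile $f$. The first of Eqns. (3) then determines $u$. This proves (i).

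To see that the constant is optimal, take one of the Lipschitz trial states above and replace $n_1(a)$ by $n_1(a/L)$, with $L\to\infty$. In terms of the undilated profile,

$$
E=L\int s_1\,d\nu_1+O(\log L),\qquad
\mathcal H=\int\log\frac{S_1^{-1}(Ls_1)}{La}\,d\nu_1.
$$

Eqn. (10), together with $k_1>0$ and $S_1\le b$, gives $\Theta\log b\ge S_1-C-\Theta|\log S_1|$ for all $b$. Hence $\Theta\mathcal H\ge L\int s_1\,d\nu_1-O(\log L)$. In view of Eqn. (7), $\Delta E/\mathcal H\to\Theta$.

### E. Accuracy of variational solutions

Let $\bar n(a)$ be the mean majority density over the emptiest region of area $a$. By the bathtub principle [19],

$$
\bar n(a)\equiv\inf_{|\mathcal D|=a}\frac1a\int_{\mathcal D}|\psi_1|^2
=\sup_{\lambda<1}\Big[\lambda-\frac{\Sigma(\lambda)}a\Big]
=\sup_{s\ge0}\Big[\ell(s)-\frac sa\Big].
$$

Pinsker's inequality gives $\sup|\ell-\ell_*|\le\sqrt{\mathcal H/2}$. Eqn. (7) therefore implies

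$$
\sup_{a>0}|\bar n(a)-\bar n_*(a)|\le\sqrt{\frac{\Delta E}{\pi q^2}}. \tag{16}
$$

For an increasing profile, such as the super-Gaussian of Ref. [6] with unit background density, $\bar n(a)$ is the mean density in the central disc of area $a$. The energy error of such an ansatz thus bounds its mean density error on every central disc. The constant is independent of $N$, $m$ and the interactions.

## IV. Response of the Vortex to Arbitrary Perturbations

### A. Releasing the phase

A perturbed vortex does not keep an azimuthal phase. For unit charge, the following lemma removes that restriction. It is proved in Appendix C.

**Lemma 2.** *If $q=1$ and $\psi_1-U\in H^1$, then $Fe^{i\varphi}-U\in H^1$ and $E[Fe^{i\varphi},0]\le E[\psi_1,0]$.*

The terms involving $\psi_2$ are rearranged as before, so Eqn. (8) holds for every admissible state. The rearranged state is imprinted and has the same $\ell$. This proves (ii), and extends Eqn. (16) to all admissible states.

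Now suppose that $E=E_*$. Then $\mathcal H=0$, so $F=f$. The rearranged state is also a minimiser, and varying its first profile gives the first of Eqns. (3) with $V$ in place of $u$. Hence $V=u$, and each rearrangement inequality is an equality.

As $u_r<0$, equality in the Pólya-Szegő inequality forces $|\psi_2|=u(|\mathbf r-\mathbf r_0|)$ for some $\mathbf r_0$ [21]. The phase of $\psi_2$ must be constant. Equality in the Hardy-Littlewood inequality, with one function strictly decreasing, then forces $|\psi_1|=f(|\mathbf r-\mathbf r_0|)$ [19].

For an imprinted state, finite energy requires $\mathbf r_0=0$. For $q=1$, the minimiser $\psi_1$ is a smooth solution of the stationary equation. Comparing the equation for its modulus with Eqn. (3) gives $|\nabla\arg\psi_1|=1/|\mathbf r-\mathbf r_0|$. The phase winds once on every circle about $\mathbf r_0$, so its gradient is purely azimuthal. This proves (iii).

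### B. Displacing the in-filling component

Take $q=1$, and consider any solution of Eqn. (1) which remains a state and conserves $E$. Eqn. (16) then holds at all times with the initial $\Delta E$, however large.

The perturbation used in Ref. [6] shifts $\psi_2$ by a distance $x_0$. If $\delta$ denotes the change of a function under this shift, radial symmetry gives

$$
\Delta E=g\int f^2\,\delta(u^2)=-\frac g2\int\delta(f^2)\,\delta(u^2).
$$

The first expression is at most $gN$. The second is at most $\tfrac14gx_0^2\|\nabla f^2\|_2\|\nabla u^2\|_2$, by the Cauchy-Schwarz inequality. For all $a$ and $t$, therefore,

$$
|\bar n(a,t)-\bar n_*(a)|^2\le\frac g\pi\min\Big\{N,\ \frac{x_0^2}{4}\|\nabla f^2\|_2\|\nabla u^2\|_2\Big\}. \tag{17}
$$

We can also locate the in-filling atoms. Let $\mathcal N(\lambda)$ be the number of them in the region $\{|\psi_1|^2<\lambda\}$. Then, uniformly over states and hence over time,

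$$
\sup_{0<\lambda<1}|\mathcal N(\lambda)-\mathcal N_*(\lambda)|\to0\quad\text{as }\Delta E\to0. \tag{18}
$$

To prove this, take a sequence of states with $\Delta E\to0$. Their rearrangements form a minimising sequence for the problem of Section III B. By uniqueness they converge weakly to the vortex solution, and $V\to u$ strongly in $L^2$ since the norms agree. Their core populations $\mathcal N^\#(\lambda)$ thus tend to $\mathcal N_*(\lambda)$.

The Hardy-Littlewood inequality gives $\mathcal N\le\mathcal N^\#$. The overlap energy saved by rearrangement is at least $g\int_0^1(\mathcal N^\#-\mathcal N)\,d\lambda$ and at most $\Delta E$. Hence $\mathcal N\to\mathcal N_*$ in $L^1(0,1)$. The convergence is uniform, because each $\mathcal N$ is monotone with values in $[0,N]$, while $\mathcal N_*$ rises continuously from $0$ to $N$.

## V. Conclusions

We have shown that the charge and the in-filling atom number determine a single nodeless axisymmetric vortex, in miscible and immiscible mixtures alike. For unit charge it is the ground state among all planar states with that circulation. Excess energy controls the distribution of the majority density through the sharp inequality (7). This gives an error bound for variational profiles, and shows that the localisation of the in-filling component seen in Ref. [6] persists for all time when the excess energy is small.

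For $q\ge2$ we compare only with imprinted states, so the theorem says nothing about splitting. The limit (18) comes without a rate, and we have not treated the Cauchy problem for Eqn. (1). Traps are not included, nor are perturbations along the vortex line, which can destabilise a heavily filled core [22].

## Appendix A: Shape of a Vortex Solution

### 1. The chemical potential

Let $y=mk_2-gk_1$. Eqn. (4) gives

$$
\pi y'=g-\mu-\frac{g\Theta}b+(g_{22}-g^2)\rho_2+\frac{\pi}{2b}(gk_1^2-mk_2^2).
$$

Suppose that $\mu\ge g$. Using $y^2\le2m^2k_2^2+2g^2k_1^2$, we obtain

$$
y'\le-\frac{gq^2}{2b}-\frac{y^2}{4mb}+w,\qquad w\in L^1(1,\infty).
$$

For large $b$ this implies $-y\ge z\equiv1+\int_1^by^2\,d\tilde b/(4m\tilde b)$. Then $bz'\ge z^2/4m$, and $z$ diverges at finite $b$, which is impossible.

Thus $\mu<g$, and $\nabla^2u/u\to\kappa^2=2(g-\mu)/m>0$. Since $u$ is positive and decays, the Riccati equation for $u_r/u$ gives $u_r/u\to-\kappa$.

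### 2. Monotonicity

We use the method of moving planes for systems [23]. For $\tau>0$, work in the half-plane $x>\tau$, and let a hat denote evaluation at the mirror point in the line $x=\tau$. Then $\hat r<r$. Put $W=f-\hat f$ and $Z=\hat u-u$, with negative parts $W_-,Z_-\ge0$. From Eqn. (3),

$$
\begin{aligned}
\tfrac12\nabla^2W&\le-(3f^2-1)W_-+CuZ_-&&\text{where }W<0,\\
\tfrac m2\nabla^2Z&\le-(gf^2-\mu)Z_-+CuW_-&&\text{where }Z<0.
\end{aligned}
$$

The point $\hat r=0$ causes no difficulty, as $W>0$ there.

Multiply by $W_-$ and $Z_-$, integrate and add. Since $f\to1$, $u\to0$ and $\mu<g$, there are a disc $B$ and a constant $C$, independent of $\tau$, such that

$$
\|W_-\|_{H^1}^2+\|Z_-\|_{H^1}^2\le C\int_B(W_-^2+Z_-^2).
$$

By the Hölder and Sobolev inequalities, $W_-=Z_-=0$ whenever the part of $B$ on which $\min(W,Z)<0$ has sufficiently small area. This is the case for large $\tau$.

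If $W,Z\ge0$, then both are strictly positive. At a zero of $W$ we would have

$$
\nabla^2W=q^2f(r^{-2}-\hat r^{-2})+2gf(u^2-\hat u^2)<0,
$$

which is impossible at a minimum. At a zero of $Z$ we would then have $m\nabla^2Z=2gu(\hat f^2-f^2)<0$.

The small-area condition therefore holds for nearby $\tau$. The set of $\tau>0$ with $W,Z\ge0$ is non-empty, open and closed, so it is all of $(0,\infty)$. Hence $f_r\ge0\ge u_r$.

At a zero of $f_r$ with $r>0$ we would have $f_{rr}=0$ and $f_{rrr}\ge0$. Differentiating Eqn. (3) gives instead $f_{rrr}=(4guu_r-2q^2/r^3)f<0$. A zero of $u_r$ is excluded in the same way, since there $mu_{rrr}=4gff_ru>0$.

Finally, if $u_{rr}(0)=0$, then $\mu=g_{22}u(0)^2$. The function $\eta=u(0)-u\ge0$ would satisfy $\nabla^2\eta\le C\eta$ and $\eta(0)=0$, contradicting the strong maximum principle. This proves Lemma 1.

## Appendix B: Bounding the Gradient Terms

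We drop the index $j$, and evaluate $\rho$, $k$, $D$, $P$ and $\Gamma$ at $b(a)$. We have $|\nabla\sqrt n|^2=\pi an'^2/n$. The matching condition gives $db/da=an'/(k\rho)$, with $kn'\ge0$. On the interval $I$, the three non-negative numbers

$$
Y_0=\frac{an'^2}{n},\qquad Y_1=\frac{nk^2}{b}\frac{db}{da},\qquad Y_2=\frac{b\rho k^2}{a^2}
$$

have product $(kn')^3$. The arithmetic-geometric mean inequality gives $Y_0\ge3kn'-Y_1-Y_2$. Direct differentiation shows that

$$
\frac{d}{da}(nP)=Pn'+Y_1,\qquad
\frac d{da}\Big(\frac{b\rho k^2}{a}\Big)=(k+bD)n'-Y_2.
$$

Hence, almost everywhere,

$$
\frac{an'^2}n\ge\Gamma n'+\frac{d\mathcal B}{da},\qquad
\mathcal B=\frac{b\rho k^2}a-nP. \tag{B1}
$$

*Lower end of $I$.* Here $b\to0$. We have $b\rho k^2\le CS(b)$, because $\rho_1$ vanishes like $b^q$ and $\rho_2'(0)<0$. Also $S(b)/a=s(a)/a\le\nu(0,a)\to0$, so the first term of $\mathcal B$ vanishes in the limit. Clearly $n_2P_2\to0$.

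For the majority component, $n_1\le Ca$ gives $b\ge s_1\ge n_1^2/2C$. Since $P_1=O(|\log b|)$, we also have $n_1P_1\to0$. Thus $\mathcal B\to0$ for both components. The same bounds make $\log a$, $\log s_1$ and $\log b_1$ integrable against $\nu_1$.

*Upper end of $I$.* For the majority component $\mathcal B\ge0$, since $P_1\le0$. For the in-filling component $b\to\infty$, $P_2=O(b)$ and $an_2\le N-S_2(b)$. The last quantity decays exponentially in $\sqrt b$, by Lemma 1, so $\liminf\mathcal B\ge0$.

This decay, with $d\nu_2=dS_2/a$ and $S_1\le b$, also makes $S_1(b_2)$ integrable against $\nu_2$. The functions $\Gamma_j(b_j)$ are then integrable because the $\Lambda_j$ are constant. Integrating Eqn. (B1) proves Eqn. (14).

*The vortex solution.* Here $n=\rho$ and $b=a$, so $Y_0=Y_1=Y_2$ and Eqn. (B1) is an equality. The integrals converge because the energy is finite. The boundary term $\mathcal B=\rho(k^2-P)$ tends to zero at both ends. For $j=1$ at infinity we take this limit along a sequence on which $k_1\to0$. Eqn. (14) is therefore an equality.

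## Appendix C: Rearranging a Singly Charged Vortex

As in Ref. [13], the idea is that a non-circular core costs at least as much gradient energy as it saves in flow energy.

We approximate $\psi_1-U$ by smooth compactly supported functions, use Sard's theorem to make the zeros of $\psi_1$ nondegenerate, and truncate the modulus at one. Rearrangement is continuous in $L^2$, and the axisymmetric energy is coercive and lower semicontinuous, as in Section III B. It is therefore enough to prove Lemma 2 for these approximations.

Write $\phi=|\psi_1|$ and $v=|\nabla\arg\psi_1|$. Let $B$ be a centred disc outside which $\psi_1=e^{i\varphi}$. The interaction energy is unchanged by rearrangement, so we must show that

$$
\int_B(|\nabla\phi|^2+\phi^2v^2)\ge\int_B(F_r^2+F^2/r^2). \tag{C1}
$$

### 1. The gradient of the modulus

Let $G$ be the set of radii at which $F(r)\in(0,1)$ is a regular value of $\phi$. By Sard's theorem, $F_r=0$ almost everywhere outside $G$. For $r\in G$, the smooth compact set $\Omega_r=\{\phi\le F(r)\}$ has area $\pi r^2$ and perimeter $2\pi r+\varepsilon(r)$, with $\varepsilon\ge0$.

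On its boundary $\oint|\nabla\phi|^{-1}=2\pi r/F_r$. The coarea formula and the Cauchy-Schwarz inequality give

$$
\int_B|\nabla\phi|^2\ge\int_GF_r^2\,\frac{(2\pi r+\varepsilon)^2}{2\pi r}\,dr
\ge\int_BF_r^2+2\int_GF_r^2\,\varepsilon\,dr. \tag{C2}
$$

### 2. Growing the core

For a compact set $K$ with finitely many components, let $K_\delta$ be its closed $\delta$-neighbourhood. Let $M(K)$ be the right derivative of the area $|K_\delta|$ at $\delta=0$. For smooth sets this is the perimeter.

The Brunn-Minkowski inequality, together with $|(K\cup\Omega)_\delta|+|(K\cap\Omega)_\delta|\le|K_\delta|+|\Omega_\delta|$, gives

$$
M(K)\ge2\sqrt{\pi|K|},\qquad
M(K\cup\Omega)\le M(K)+M(\Omega)-2\sqrt{\pi|K\cap\Omega|}. \tag{C3}
$$

We also use a theorem of Sz.-Nagy [24]: if $Q$ is a connected compact planar set, then $|Q_\delta|-\pi\delta^2$ is continuous and concave for $\delta\ge0$. In particular, $M(Q_\delta)\le M(Q)+2\pi\delta$.

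Suppose that $K$ contains all the zeros of $\psi_1$. Their charges sum to one, so some component $Q$ has non-zero net charge. We grow $Q$ into $Q_\delta$ until it touches another component. Testing the vorticity against $(\delta-\operatorname{dist}(\cdot,Q))_+$ shows that, up to this moment,

$$
\int_{Q_\delta\setminus Q}v\ge2\pi\delta.
$$

After each contact we again choose a charged component and continue, as in the vortex-ball construction [25]. There are finitely many contacts. We obtain an increasing family of sets $\tilde K$, continuous in area and exhausting the plane, with

$$
M(\tilde K)\le M(K)+\int_{\tilde K\setminus K}v. \tag{C4}
$$

### 3. The flow energy

The current of the rearranged vortex is $J=F^2/r$. It is Lipschitz, vanishes at zero and at infinity, and satisfies

$$
J_r=F_r^2-(F_r-F/r)^2\le F_r^2.
$$

By the one-dimensional area formula, for almost every $c>0$ the set $T=\{J>c\}$ consists of finitely many annuli $\alpha_i<r<\beta_i$, numbered outwards by $i=1,\dots,p$, with $J_r(\alpha_i)>0$ and $\alpha_i\in G$. We claim that

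$$
\int(v-c/\phi^2)_+\ge\int(1/r-c/F^2)_+-\sum_{i}\varepsilon(\alpha_i). \tag{C5}
$$

This is trivial if $p=0$. Otherwise put $\Omega^i=\Omega_{\alpha_i}$, $\Omega^{p+1}=\mathbb R^2$ and

$$
A_i=\pi\sum_{l<i}(\beta_l^2-\alpha_l^2),\qquad w_i=\sum_{l<i}(\beta_l-\alpha_l).
$$

We build a set $X$ in stages. At stage $i$, the set $K=X\cup\Omega^i$ is compact with finitely many components, and

$$
\begin{gathered}
|X\cap\Omega^l|\le A_l\ \text{ for all }l,\text{ with equality for }l=i,\\
\int_Xv\ge2\pi w_i+M(K)-2\pi\alpha_i-\sum_{l\le i}\varepsilon(\alpha_l).
\end{gathered}\tag{C6}
$$

Stage one holds with $X$ empty. From stage $i$, grow $K$ into $\tilde K$, adding $\tilde K\setminus K$ to $X$, until the area constraint first becomes an equality for some $j>i$. At that moment

$$
|\tilde K\cap\Omega^j|=\pi\alpha_i^2+A_j-A_i\ge\pi(\alpha_i+w_j-w_i)^2,
$$

because sliding annuli inwards at fixed width reduces their area.

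If $j\le p$, Eqn. (C4) and the second of Eqns. (C3) give stage $j$. If $j=p+1$ we stop, and Eqn. (C4) with the first of Eqns. (C3) gives

$$
\int_Xv\ge2\pi w_{p+1}-\sum_l\varepsilon(\alpha_l)=\int_T\frac1r-\sum_l\varepsilon(\alpha_l).
$$

Now consider a sublevel set of $\phi$ with area $\pi r^2$. If $r<\alpha_1$, it meets $X$ in zero area. If $\alpha_l\le r<\alpha_{l+1}$, where $\alpha_{p+1}=\infty$, the constraints show that it meets $X$ in area at most

$$
\min\{A_l+\pi(r^2-\alpha_l^2),\,A_{l+1}\}.
$$

This is exactly the area of $T$ within radius $r$. Since also $|X|=|T|$, the layer-cake formula gives $\int_X\phi^{-2}\le\int_TF^{-2}$. Bounding the left side of Eqn. (C5) below by $\int_X(v-c/\phi^2)$ proves the claim.

The integrands in Eqn. (C5) agree outside $B$, so both integrals may be restricted to $B$. We integrate over $c$, using

$$
2\int_0^\infty(v-c/\phi^2)_+\,dc=\phi^2v^2,\qquad
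\int_0^\infty\sum_i\varepsilon(\alpha_i)\,dc=\int_G(J_r)_+\,\varepsilon\,dr.
$$

As $(J_r)_+\le F_r^2$, the result is

$$
\int_B\phi^2v^2\ge\int_B\frac{F^2}{r^2}-2\int_GF_r^2\,\varepsilon\,dr.
$$

Adding Eqn. (C2) gives Eqn. (C1), and proves Lemma 2.
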